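\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\EE{\mathbb{E}}
\def\RR{\mathbb{R}}
\def\cP{\mathcal{P}}
\def\cS{\mathcal{S}}
\def\cR{\mathcal{R}}
\def\cE{\mathcal{E}}
\def\cN{\mathcal{N}}
\def\eps{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sample complexity of the smoothed Wasserstein distance\\ in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be an unknown centered $K$-subgaussian distribution on $\RR^d$ and let $\gamma_\sigma=\cN(0,\sigma^2I)$. For $K<\sigma$ the smoothed empirical measure approximates $P*\gamma_\sigma$ in $W_2$ at rate $n^{-1/2}$, but with a constant exponential in $d$. We determine how many samples are really needed when $K/\sigma$ is small. The minimax risk drops from $\infty$ to $0$ at $\log n\approx dK^4/(16\sigma^4)$, whereas the risk of the empirical measure drops only at $\log n\approx dK^2/(2\sigma^2)$. Polynomially many samples suffice if and only if $\sigma\gtrsim K(d/\log d)^{1/4}$. For every $\alpha\in[\frac14,\frac12]$, the best constant in front of the rate $n^{-\alpha}$ is $\exp\Theta(d(K/\sigma)^{1/\alpha})$, up to polynomial factors. The sharp threshold rests on a structure theorem: after smoothing, every $K$-subgaussian distribution is close in R\'enyi divergence to a mixture of smoothed centered Gaussians with covariances at most $K^2I$.
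\end{abstract}

\section{Introduction and main results}

Let $P_n$ be the empirical measure of $n$ iid samples from a distribution $P$ on $\RR^d$. Its Wasserstein distance to $P$ typically decays only as $n^{-1/d}$. Goldfeld, Greenewald, Niles-Weed and Polyanskiy~\cite{GGNP} found that convolving both measures with $\gamma_\sigma=\cN(0,\sigma^2I)$ can restore the rate $n^{-1/2}$. Their setting is the class of $K$-subgaussian distributions, which we take to be centered:
$$\cP_K=\big\{P:\ \EE_Pe^{\ip uX}\le e^{K^2|u|^2/2}\ \text{ for all }u\in\RR^d\big\}.$$
Block, Jia, Polyanskiy and Rakhlin~\cite{BJPR} then located the threshold. The distance $W_2(P_n*\gamma_\sigma,P*\gamma_\sigma)$ has the rate $n^{-1/2}$ for all $P\in\cP_K$ if $K<\sigma$, and fails to have it for some $P$ if $K>\sigma$. See~\cite{NGK,GKNR,CMP} for other exponents, limit laws and heavier tails.

The interest of these results is that they seem to remove the curse of dimensionality. However, as both~\cite{GGNP} and~\cite{BJPR} point out, the constant in front of $n^{-1/2}$ can be exponential in $d$. The basic question therefore remains: how much smoothing makes a high-dimensional distribution learnable, and is the empirical measure the right way to learn it? Define
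$$\cR_n=\frac1\sigma\inf_{\hat P}\sup_{P\in\cP_K}\EE\, W_2(\hat P*\gamma_\sigma,P*\gamma_\sigma),\qquad
\cE_n=\frac1\sigma\sup_{P\in\cP_K}\EE\, W_2(P_n*\gamma_\sigma,P*\gamma_\sigma),$$
where the infimum is over all estimators based on $n$ samples. We obtain three results, all for $K/\sigma$ below a small constant.
\begin{enumerate}
\item Theorem~\ref{th:threshold} shows that $\cR_n$ has an all-or-nothing transition at $\log n\approx dK^4/(16\sigma^4)$. The transition of $\cE_n$ is at the much larger value $\log n\approx dK^2/(2\sigma^2)$.
\item Theorem~\ref{th:structure} explains why. To leading order, all that survives smoothing of a subgaussian distribution is a random covariance matrix.
\item Theorem~\ref{th:rates} gives the price of each rate $n^{-\alpha}$. In particular, if $\sigma=Kd^\beta$ with $\frac14\le\beta<\frac12$, then the fastest rate with a constant polynomial in $d$ is exactly $n^{-\beta}$.
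\end{enumerate}
The question above then has the following answer.

\begin{corollary}\label{cor:poly}
Let $K$ and $\sigma$ depend on $d\to\infty$ in any way, and fix $r>0$. The least $n$ with $\cR_n\le r$ is $d^{O(1)}$ if and only if $\sigma=\Omega(K(d/\log d)^{1/4})$. The least $n$ with $\cE_n\le r$ is $d^{O(1)}$ if and only if $\sigma=\Omega(K(d/\log d)^{1/2})$.
\end{corollary}

For example, at $\sigma=Kd^{1/4}$ the empirical measure needs $e^{(1+o(1))\sqrt d/2}$ samples, while $O(d^2)$ samples are enough for another estimator.

\subsection{Main results and proof ideas}

Throughout, we write
$$\delta=\frac{K^2}{\sigma^2},\qquad \Delta=\frac{\delta^2d}{16}=\frac{dK^4}{16\sigma^4}.$$

\begin{theorem}\label{th:threshold}
For every $\eps\in(0,1)$ there is $c_\eps>0$ such that the following holds. Let $d\to\infty$, allow $K,\sigma,n$ to depend on $d$, and suppose $K\le c_\eps\sigma$.
\begin{enumerate}
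\item (Lower Bound) If $\Delta\to\infty$ and $\log n\le(1-\eps)\Delta$, then $\cR_n\to\infty$.
\item (Upper Bound) If $\Delta/\log^2d\to\infty$ and $\log n\ge(1+\eps)\Delta$, then $\cR_n\to0$.
\end{enumerate}
Both parts also hold for $W_1$, and for total variation with limits $1$ and $0$. They remain true if the samples are drawn from $P*\gamma_\sigma$ instead of $P$.
\end{theorem}

\begin{proposition}\label{prop:empirical}
In the same setting, suppose $\delta d/\log d\to\infty$. Then $\cE_n\to\infty$ if $\log n\le(1-\eps)\delta d/2$, and $\cE_n\to0$ if $\log n\ge(1+\eps)\delta d/2$.
\end{proposition}

The threshold $\Delta$ also governs the problem that motivated~\cite{GGNP}.

\begin{corollary}\label{cor:entropy}
In the same setting, suppose $\Delta/\log^2d\to\infty$. The minimax absolute error of estimating the differential entropy $h(P*\gamma_\sigma)$ over $\cP_K$ tends to $0$ if $\log n\ge(1+\eps)\Delta$, and stays bounded away from $0$ if $\log n\le(1-\eps)\Delta$.
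\end{corollary}

\paragraph{Previous results.} For small $\delta$, \cite{GGNP} bounds the $\chi^2$-divergence of the smoothed empirical measure by $e^{O(\delta d)}/n$. That paper also proves an exponential lower bound for entropy estimation, using distributions on decodable Gaussian codebooks. Such distributions are not available in $\cP_K$ for small $\delta$, since an atom at $x$ can have mass at most $e^{-|x|^2/(2K^2)}$. With samples from $P*\gamma_\sigma$, our problem is density estimation for Gaussian location mixtures. There the squared Hellinger rate is $(\log n)^d/n$ for fixed $d$~\cite{SG,KG,WL}, which is not informative at the sample sizes considered here.

\begin{proof}[Proof Idea]
A subgaussian distribution cannot store a long message in the positions of its atoms, but it can store one in covariances. Give each coordinate variance $0$ or $K^2$ and add the noise. This channel has capacity about $\delta^2/16$ per coordinate. So $\cP_K$ contains mixtures of about $e^\Delta$ components that stay separated after smoothing, and an estimator has to see most of them. The upper bound says that nothing worse can happen, and for this we need the next theorem.
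\end{proof}

Let $D_2(\mu\|\nu)=\log\int(d\mu/d\nu)^2d\nu$ be the R\'enyi divergence of order $2$. It dominates the KL divergence.

\begin{theorem}\label{th:structure}
There are absolute constants $c,C>0$ with the following property. If $\delta\le c$, then for every $P\in\cP_K$ there are a probability vector $(w_j)_{j\ge0}$ and matrices $0\preceq\Sigma_j\preceq K^2I$ such that
$$D_2\Big(P*\gamma_\sigma\,\Big\|\,\sum_jw_j\,\cN(0,\sigma^2I+\Sigma_j)\Big)\le C\big(\delta^{2+1/9}d+\delta\big).$$
\end{theorem}

\paragraph{Previous results.} A second moment computation gives $D_2(P*\gamma_\sigma\|\gamma_\sigma)\le\delta^2d$; see~\cite[Proposition 8.2]{LZ}. This is of the same order as $\Delta$, and the point of Theorem~\ref{th:structure} is that its error is of smaller order. In particular, the total variation error vanishes as soon as $\sigma/K\gg d^{9/38}$, which is below the scale $d^{1/4}$. Typical low-dimensional projections of a distribution are classically known to be close to Gaussian or to Gaussian mixtures~\cite{DF}, whereas here all $d$ dimensions are kept. Subgaussian vectors are also dominated by Gaussians in the convex order~\cite{vH}. That comparison is one-sided and loses a constant factor in $K$, which we cannot afford.

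\begin{proof}[Proof Idea]
We split $P$ into pieces whose covariance hardly moves under any change of measure of small entropy. This is in the spirit of the decompositions in~\cite{Eldan,EM}, though our pieces come from a variational problem. The log-Laplace transform of a piece then has a Hessian that is nearly constant in nuclear norm. Such a function need not be close to a quadratic pointwise. The key Lemma~\ref{lem:comparison} shows that its mean at any subgaussian vector is nevertheless bounded by that of the quadratic, up to a small error. This mean is what controls $D_2$.
\end{proof}

Our last result is non-asymptotic.

\begin{theorem}\label{th:rates}
There are absolute constants $c,C>0$ with the following property. Let $\delta\le c$, $\alpha\in[\frac14,\frac12]$ and $\Delta_\alpha=d(K/\sigma)^{1/\alpha}$.
\begin{enumerate}
\item (Lower Bound) If $\Delta_\alpha\ge C$, then $\cR_n\ge e^{c\Delta_\alpha}n^{-\alpha}$ for some $n$.
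\item (Upper Bound) For all $n\ge1$ we have $\cR_n\le C\sqrt d\,e^{C\Delta_\alpha}n^{-\alpha}$. The estimator does not depend on $\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof Idea]
The smoothed distance is controlled by the Frobenius errors of the moment tensors. We estimate low moments empirically. We read high moments off a subgaussian distribution that fits the sample on all half-spaces. This reduces the effective dimension of the $k$-th moment tensor from $d^k$ to $d^{k/2}$.
\end{proof}

\begin{remark}
Some questions remain open. Theorem~\ref{th:threshold} allows a fixed ratio $K/\sigma$, but identifies the exponent only up to a factor that tends to $1$ as $K/\sigma\to0$. We do not know efficient algorithms for our estimators. The exponent $2+1/9$ is probably not optimal, though it cannot exceed $3$. Indeed, take $\sigma=1$ and let the coordinates of $X/K$ be iid from a fixed law with nonzero third moment. Then $\sum_i\sin y_i$ has mean of order $\delta^{3/2}d$ under $P*\gamma_1$, while under any mixture in Theorem~\ref{th:structure} it is centered and $\sqrt{2d}$-subgaussian.
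\end{remark}

\subsection{Organization of this Paper}
Section~\ref{sec:structure} proves Theorem~\ref{th:structure}. Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two parts of Theorem~\ref{th:threshold}, and Section~\ref{sec:rates} proves Theorem~\ref{th:rates}. Proposition~\ref{prop:empirical} and the corollaries are proved in Appendix~\ref{sec:missing}.

\subsection{Notations}
In the proofs we rescale the samples by $K$ and the smoothed measures by $\sigma$. Thus $\cP=\cP_1$ and $\gamma=\gamma_1$, the vector $Z\sim\gamma$ is independent noise, and
$$\mu_P=\text{law of }\sqrt\delta X+Z\ \ (X\sim P),\qquad \nu_\Sigma=\cN(0,I+\delta\Sigma),\qquad\cS=\{\Sigma:0\preceq\Sigma\preceq I\}.$$
The Markov kernel $y\mapsto\sqrt{1-\zeta}\,y+\sqrt\zeta Z$ is denoted by $U_\zeta$. We put $M_k(P)=\EE_PX^{\otimes k}$. The Euclidean norm is $|\cdot|$, and the operator, Frobenius and nuclear norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_F$ and $\|\cdot\|_*$. For measures, $\|\cdot\|_1$ is the $L^1$ norm of the density. The letters $c,C$ denote positive absolute constants that may change from line to line. The KL divergence is $D$, and we often use the Donsker--Varadhan inequality
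\begin{equation}\label{eq:dv}
\EE_R\,g\le D(R\|Q)+\log\EE_Q\,e^g.
\end{equation}

\section{Proof of Theorem~\ref{th:structure}}\label{sec:structure}

We begin with some standard consequences of subgaussianity.

\begin{lemma}\label{lem:basic}
Let $P\in\cP$, let $H=D(R\|P)<\infty$ and let $0<\lambda\le\frac14$.
\begin{enumerate}
\item[(a)] For every orthogonal projection $\Pi$ we have $\log\EE_Pe^{\lambda|\Pi X|^2}\le(\lambda+2\lambda^2)\tr\Pi$. Hence $\EE_P|X|^{2k}\le(C(d+k))^k$ for $k\ge1$.
\item[(b)] We have $|\EE_RX|^2\le2H$ and $\tr(M_2(R)-I)_+\le2\lambda d+H/\lambda$. Hence $\EE_R|X|^2\le2d+4H$.
\item[(c)] Let $X\sim R$ and let $Y=\sqrt sX+Z$ have law $F\gamma$. Then
$$W_2^2(F\gamma,\gamma)\le\EE|\nabla\log F(Y)|^2\le s^2\,\EE|X|^2+2sH.$$
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), $\EE e^{\lambda|\Pi X|^2}=\EE e^{\sqrt{2\lambda}\ip{\Pi Z}X}\le(1-2\lambda)^{-\tr\Pi/2}$. For (b), apply~\eqref{eq:dv} to $\ip{\EE_RX}{x}$ and to $\lambda|\Pi x|^2$, where $\Pi$ projects onto the range of $(M_2(R)-I)_+$. The first inequality in (c) combines the Gaussian $T_2$ and log-Sobolev inequalities. For the second, $\nabla\log F(Y)=\sqrt s\,\EE[X|Y]$, and by (b),
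$$\EE|\EE[X|Y]|^2\le2\,\EE D(R_{X|Y}\|P)=2I(X;Y)+2H\le s\,\EE|X|^2+2H.$$
\end{proof}

If $f$ is smooth and convex with $0\le f(x)\le|x|^2$, then $|\nabla f(x)|\le4|x|$, as one sees by moving a distance $|x|$ along the gradient. The next lemma is the heart of the proof. The device of adding a large Gaussian vector was suggested by Lata{\l}a's work on Gaussian chaos~\cite{Latala}.

\begin{lemma}\label{lem:comparison}
Let $0<\eta\le1$, $a\ge1$, $m\ge d$ and $\Sigma\in\cS$. Let $f$ be smooth and convex, with
$$0\le f(x)\le|x|^2,\qquad\|\nabla^2f(x)-\Sigma\|_*\le a\eta^3(m+\eta^2|x|^2)\qquad\text{for all }x.$$
Let $V\sim R$, where $D(R\|P)\le\eta^4m$ for some $P\in\cP$. Then $\EE f(V)\le\frac12\EE\ip V{\Sigma V}+Ca\eta m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(b), $\EE|V|^2\le6m$ and $|\EE V|\le\eta^2\sqrt{2m}$.

We first cap the Hessian by passing to the Moreau envelope $f_\eta(x)=\min_v\{f(v)+|x-v|^2/(2\eta)\}$. Convexity gives
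\begin{equation}\label{eq:moreau}
f(x)\le f_\eta(x)+\tfrac\eta2|\nabla f(x)|^2\le f_\eta(x)+8\eta|x|^2.
\end{equation}
The minimizer $v$ solves $v+\eta\nabla f(v)=x$, so it is smooth in $x$ and $|v|\le|x|$. With $A=\nabla^2f(v)$ we have $\nabla f_\eta(x)=\nabla f(v)$ and $\nabla^2f_\eta(x)=A(I+\eta A)^{-1}$. Put $g(x)=f_\eta(x)-\frac12\ip x{\Sigma(I+\eta\Sigma)^{-1}x}$. Then
$$\nabla^2g(x)=A(I+\eta A)^{-1}-\Sigma(I+\eta\Sigma)^{-1}=(I+\eta A)^{-1}(A-\Sigma)(I+\eta\Sigma)^{-1},$$
and therefore
\begin{equation}\label{eq:g}
g(0)=0,\quad|\nabla g(x)|\le5|x|,\quad\|\nabla^2g(x)\|_{\rm op}\le1/\eta,\quad\|\nabla^2g(x)\|_*\le a\eta^3(m+\eta^2|x|^2).
\end{equation}
By~\eqref{eq:moreau} it is enough to prove $\EE g(V)\le Ca\eta m$.

The Laplacian of $g$ is small, so adding a large Gaussian vector changes its mean very little. For both $W=V$ and $W=0$,
\begin{equation}\label{eq:heat}
|\EE g(W+Z/\eta)-\EE g(W)|\le\frac12\int_0^{\eta^{-2}}\EE\|\nabla^2g(W+\sqrt sZ)\|_*\,ds\le4a\eta m.
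\end{equation}
Next apply Lemma~\ref{lem:basic}(c) with $s=\eta^2$. It gives a coupling $V+Z/\eta=G/\eta+\xi$ with $G\sim\gamma$ and $\EE|\xi|^2\le8\eta^2m$. Note that $\EE\xi=\EE V$. Let $T=\nabla g(G/\eta)$, so that $|\EE T|\le5\sqrt d/\eta$. The Gaussian Poincar\'e inequality, the bound $\|\cdot\|_F^2\le\|\cdot\|_{\rm op}\|\cdot\|_*$ and~\eqref{eq:g} give
$$\EE|T-\EE T|^2\le\eta^{-2}\,\EE\|\nabla^2g(G/\eta)\|_F^2\le2am.$$
By Taylor's formula and Cauchy--Schwarz,
$$\EE g(V+Z/\eta)-\EE g(G/\eta)\le\EE\ip{T-\EE T}\xi+\ip{\EE T}{\EE V}+\frac{\EE|\xi|^2}{2\eta}\le Ca\eta m.$$
Together with~\eqref{eq:heat} and $g(0)=0$, this proves the lemma.
\end{proof}

We now find a piece with stable covariance inside any part of $P$.

\begin{lemma}\label{lem:tilt}
Let $P\in\cP$ and $0<\theta\le1$. Let $\tilde P\le e^\ell P$ be a probability measure, and put $L=\theta d+\ell$. There are $\Sigma\in\cS$ and a probability measure $Q\le e^{13L/\theta}\tilde P$, with mean $b$, such that:
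\begin{enumerate}
\item[(a)] $|b|^2\le CL$, and $\log\EE_Qe^{\ip u{X-b}}\le|u|^2$ for all $u$;
\item[(b)] if $H=D(R\|Q)<\infty$ and $0<\lambda\le\frac14$, then
$$D(R\|P)\le2H+CL,\qquad\|M_2(R)-\Sigma\|_*\le C\Big(\lambda d+\frac L\lambda+\frac H{\lambda\theta}\Big).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For $(\Sigma,z)\in\cS\times\RR^d$ let
$$\Phi(\Sigma,z)=\log\EE_{\tilde P}\exp\big(\theta\ip X{(\Sigma-2I)X}+\ip zX\big)-\tfrac\theta2\|\Sigma\|_F^2-|z|^2.$$
Subgaussianity gives $\Phi(\Sigma,z)\le\ell-|z|^2/2$. Jensen's inequality and Lemma~\ref{lem:basic}(b) give $\Phi(0,0)\ge-8L$. So $\Phi$ has a maximizer $(\Sigma,z)$, and $|z|^2\le18L$. Let $Q$ be the corresponding tilt of $\tilde P$. Its normalizing constant is at least $e^{-8L}$, so
\begin{equation}\label{eq:density}
\log\frac{dQ}{d\tilde P}(x)\le8L+\ip zx-\theta|x|^2\le13L/\theta.
\end{equation}
Maximality in $z$ says that $\log\EE_Qe^{\ip uX}\le2\ip zu+|u|^2$ for all $u$. Thus $b=2z$ and (a) holds.

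By~\eqref{eq:density}, $D(R\|P)$ is finite and at most $H+9L+|z|\sqrt{2D(R\|P)}$, where we used Lemma~\ref{lem:basic}(b). This gives the first claim in (b). For the second, write $M=M_2(R)$. Maximality in $\Sigma$ and~\eqref{eq:dv} give, for every $A\in\cS$,
$$\theta\tr((A-\Sigma)M)\le H+\log\EE_Qe^{\theta\ip X{(A-\Sigma)X}}\le H+\tfrac\theta2\big(\|A\|_F^2-\|\Sigma\|_F^2\big).$$
Take $A=M-(M-I)_+$. Then $\tr((A-\Sigma)(M-A))=\tr((I-\Sigma)(M-I)_+)\ge0$, so we may replace $M$ by $A$ on the left. This yields $\|A-\Sigma\|_F^2\le2H/\theta$, and hence $\|A-\Sigma\|_*\le\sqrt{2dH/\theta}\le\lambda d+H/(\lambda\theta)$. Finally, $\|M-A\|_*\le2\lambda d+(2H+CL)/\lambda$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proposition}\label{prop:piece}
Let $\delta\le c$, $\eta=\delta^{1/9}$ and $\theta=\eta\delta=\eta^{10}$. Then the pair $(Q,\Sigma)$ of Lemma~\ref{lem:tilt} satisfies $D_2(\mu_Q\|\nu_\Sigma)\le C\delta L$.
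\end{proposition}
\begin{proof}
Let $\varphi$ be the density of $\gamma$ and let $S=\delta\Sigma$. A Gaussian integral gives
$$\log\int\frac{\varphi(y-\sqrt\delta x)\varphi(y-\sqrt\delta x')}{\nu_\Sigma(y)}dy=\frac12\log\frac{\det(I+S)^2}{\det(I+2S)}+\delta\ip x{x'}-\frac\delta2\ip{x+x'}{S(I+2S)^{-1}(x+x')}.$$
The first term is at most $\frac12\tr S^2$, and $S(I+2S)^{-1}\succeq\delta\Sigma-2\delta^2I$. With $B=I-\delta\Sigma$, the right side is therefore at most
$$\psi(x,x')=\frac{\delta^2}2\big(\tr\Sigma^2-\ip x{\Sigma x}-\ip{x'}{\Sigma x'}\big)+\delta\ip x{Bx'}+2\delta^3(|x|^2+|x'|^2).$$
Let $(X,X')$ have the law $\Gamma\propto e^\psi\,Q\otimes Q$. Since $dQ/dP$ is bounded, Lemma~\ref{lem:basic}(a) shows that $\Gamma$ is well defined and has finite moments. Then
$$D_2(\mu_Q\|\nu_\Sigma)\le\log\EE_{Q\otimes Q}\,e^\psi=\EE_\Gamma\psi-D(\Gamma\|Q\otimes Q).$$
Let $R$ be the common marginal of the symmetric law $\Gamma$, and put
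$$H=D(R\|Q),\quad M=M_2(R),\quad V=BX',\quad f(x)=\delta^{-2}\log\EE_Qe^{\delta\ip x{X-b}}.$$
We have $D(\Gamma\|Q\otimes Q)=H+\EE D(\Gamma_{X|X'}\|Q)$. Applying~\eqref{eq:dv} to $\delta\ip XV$ conditionally on $X'$ gives
\begin{equation}\label{eq:main}
D_2(\mu_Q\|\nu_\Sigma)\le\delta^2\Big(\tfrac12\tr\Sigma^2-\tr(\Sigma M)+\EE f(V)\Big)+\delta\ip b{\EE V}+4\delta^3\tr M-H.
\end{equation}

We check the hypotheses of Lemma~\ref{lem:comparison}. By Lemma~\ref{lem:tilt}(b) we can take $m=C(L+H)/\theta\ge d$ such that $D(R\|P)\le\theta m$. Since $\|B\|_{\rm op}\le1$, the image of $P$ under $B$ is in $\cP$. By data processing, the law of $V$ has divergence at most $\theta m\le\eta^4m$ from that image. Lemma~\ref{lem:tilt}(a) gives $0\le f(x)\le|x|^2$. The matrix $\nabla^2f(x)$ is the covariance of the tilt $Q_x\propto e^{\delta\ip x\cdot}Q$. This tilt has mean $b+\delta\nabla f(x)$, and
$$D(Q_x\|Q)=\delta^2\big(\ip x{\nabla f(x)}-f(x)\big)\le4\delta^2|x|^2.$$
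Lemma~\ref{lem:tilt}(b) with $\lambda=\eta^3$ now gives
$$\|\nabla^2f(x)-\Sigma\|_*\le C\big(\eta^3d+\eta^{-3}L+\eta^5|x|^2\big)+|b+\delta\nabla f(x)|^2\le C\eta^3(m+\eta^2|x|^2).$$
So Lemma~\ref{lem:comparison} applies. Since $B\Sigma B\preceq\Sigma$, it yields $\EE f(V)\le\frac12\tr(\Sigma M)+C\eta m$.

By Lemma~\ref{lem:basic}(b) we have $|\ip b{\EE V}|\le C\theta m$ and $\tr M\le6m$. Also $\delta^2\eta m=\delta\theta m\le C\delta(L+H)$. Hence~\eqref{eq:main} becomes
$$D_2(\mu_Q\|\nu_\Sigma)\le\tfrac{\delta^2}2\|M-\Sigma\|_*+C\delta(L+H)-H.$$
By Lemma~\ref{lem:tilt}(b) with $\lambda=\eta$, the first term is at most $C(\delta L+\eta^7H)$. For small $\delta$ the total coefficient of $H$ is negative, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:structure}]
We remove pieces one at a time, starting from $P^{(0)}=P$. Suppose $P^{(j)}\le P$ has mass $p_j>0$. Apply Lemma~\ref{lem:tilt} to $\tilde P=P^{(j)}/p_j$, with $\theta=\delta^{10/9}$ and $\ell=\log(1/p_j)$, to get $(Q_j,\Sigma_j)$. Put
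$$w_j=e^{-13d}p_j^{1+13/\theta},\qquad P^{(j+1)}=P^{(j)}-w_jQ_j\ge0.$$
Since $p_{j+1}=p_j-w_j$, the masses $p_j$ decrease to $0$. Thus $P=\sum_jw_jQ_j$. By the joint convexity of $e^{D_2}$ and Proposition~\ref{prop:piece},
$$\exp D_2\Big(\mu_P\Big\|\sum_jw_j\nu_{\Sigma_j}\Big)\le e^{C\delta\theta d}\sum_j(p_j-p_{j+1})p_j^{-C\delta}\le e^{C\delta\theta d}\int_0^1p^{-C\delta}dp=\frac{e^{C\delta^{19/9}d}}{1-C\delta}.$$
\end{proof}

\section{Proof of the Lower Bound in Theorem~\ref{th:threshold}}\label{sec:lower}

In this section and the next, $\zeta=\eps/40$ and $U=U_\zeta$. We assume that $\delta$ is small enough in terms of $\zeta$ and that $d$ is large. The following lemma turns a test into a Wasserstein lower bound.

\begin{lemma}\label{lem:separate}
Let $\mu,\hat\mu$ be random probability measures and let $A$ be a random set, all depending on $d$. If $\EE\,U\mu(A)\to1$ and $\EE\,U\hat\mu(A)\to0$, then $\EE\,\mathrm{TV}(\mu,\hat\mu)\to1$ and $\EE\,W_1(\mu,\hat\mu)\to\infty$.
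\end{lemma}
\begin{proof}
The first claim is data processing. Let $g(y)$ be the probability that $U$ sends $y$ into $A$. By Cauchy--Schwarz, $g(y)\le e^{|y-y'|^2/(2\zeta)}\sqrt{g(y')}$. Integrate against an optimal coupling, treating the pairs at distance more than $r$ separately. This gives, for every $r>0$,
$$\EE\,U\mu(A)\le e^{r^2/(2\zeta)}\sqrt{\EE\,U\hat\mu(A)}+\EE\,W_1(\mu,\hat\mu)/r.$$
Hence $\liminf\EE\,W_1(\mu,\hat\mu)\ge r$.
\end{proof}

For $u\in\{\pm1\}^d$ let $P_u=\cN(0,\mathrm{diag}(\frac{1+u_i}2))\in\cP$ and
$$A_u=\Big\{y:\ \sum_iu_i(y_i^2-1)>(1-2\zeta)\sqrt{2\Delta}\,\Big(\sum_i(y_i^2-1)^2\Big)^{1/2}\Big\}.$$
Let $u$ be uniform and, given $u$, let $Y\sim U\mu_{P_u}$. The pairs $(u_i,Y_i)$ are iid with bounded moments, and
$$\EE\,u_i(Y_i^2-1)=(1-\zeta)\delta/2,\qquad\EE(Y_i^2-1)^2=2+O(\delta).$$
Note that $(\delta d/2)/\sqrt{2d}=\sqrt{2\Delta}$. Markov's inequality for the centered fourth moments of the two sums gives the first bound below, and Hoeffding's inequality gives the second:
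\begin{equation}\label{eq:code}
\EE_u\,U\mu_{P_u}(A_u)\ge1-O_\zeta(\Delta^{-2}),\qquad\mathbf P_u(y\in A_u)\le e^{-(1-4\zeta)\Delta}\ \text{ for every fixed }y.
\end{equation}

Let $N=\lceil e^{(1-5\zeta)\Delta}\rceil$ and let $u^1,\dots,u^N$ be iid uniform. The random distribution $P=\frac1N\sum_jP_{u^j}$ lies in the convex class $\cP$. Generate each sample by first drawing a label $j$. Let $J$ be the set of labels that are never drawn, and let $A=\bigcup_{j\in J}A_{u^j}$. Given the labels and the samples, the vectors $u^j$ with $j\in J$ are still uniform. So for any estimator $\hat\mu$,~\eqref{eq:code} gives
$$\EE\,U\hat\mu(A)\le Ne^{-(1-4\zeta)\Delta}\to0,\qquad\EE\,U\mu_P(A)\ge(1-n/N)(1-o(1))\to1.$$
Lemma~\ref{lem:separate} and $W_2\ge W_1$ complete the proof. The bound covers noisy samples too, since they can be simulated from clean ones.\qed

\section{Proof of the Upper Bound in Theorem~\ref{th:threshold}}\label{sec:upper}

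We use a version of the soft covering lemma~\cite{HV}. Let $\rho_1,\dots,\rho_N$ be iid random probability measures, with densities $F_j$ with respect to a probability measure $\gamma_*$. Applying the von Bahr--Esseen inequality~\cite{vBE} pointwise gives, for $0<\zeta\le1$,
\begin{equation}\label{eq:soft}
\EE\Big\|\frac1N\sum_j\rho_j-\EE\rho_1\Big\|_1^{1+\zeta}\le8N^{-\zeta}\,\EE\int F_1^{1+\zeta}d\gamma_*.
\end{equation}
Put $\kappa=\zeta^3\Delta/\log(1/\delta)$. Eventually $\log(1/\delta)\le\log d$, so $\kappa/\log d\to\infty$.

\begin{proposition}\label{prop:net}
The class $\{\mu_P:P\in\cP\}$ can be covered by at most $\exp(e^{(1+7\zeta)\Delta})$ balls of radius $5e^{-\kappa}$ in $L^1$.
\end{proposition}
\begin{proof}
We hold back a small part of the noise. Let $\mu'_P$ and $\nu'_\Sigma$ be defined with $\delta'=\delta/(1-\zeta)$ in place of $\delta$, so that $U\mu_P'=\mu_P$ and $U\nu'_\Sigma=\nu_\Sigma$.

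\emph{Step 1: domination.} Theorem~\ref{th:structure} gives a mixture $\nu'$ of the measures $\nu'_\Sigma$, $\Sigma\in\cS$, with $D_2(\mu'_P\|\nu')\le\kappa$. Here we use that $\delta^{1/9}\log(1/\delta)\to0$ as $\delta\to0$. The function $F=\min(d\mu'_P/d\nu',e^{2\kappa})$ then satisfies $\|\mu_P'-F\nu'\|_1\le e^{-\kappa}$.

\emph{Step 2: few covariances.} Take $\gamma_*=\nu'_{I/2}$. In one dimension, the $(1+\zeta)$-th moment of the density of $\cN(0,1+s)$ with respect to $\cN(0,1)$ equals
$$(1+s)^{-\zeta/2}(1-\zeta s)^{-1/2}=\exp\big(\zeta(1+\zeta)s^2/4+O(|s|^3)\big).$$
Apply this in an eigenbasis of $\Sigma$, where $|s|\le\delta'/2$. For all $\Sigma\in\cS$ we get
$$\int(d\nu'_\Sigma/d\gamma_*)^{1+\zeta}d\gamma_*\le e^{\zeta(1+4\zeta)\Delta}.$$
With $N=\lceil e^{(1+5\zeta)\Delta}\rceil$, the right side of~\eqref{eq:soft} is at most $8e^{-\zeta^2\Delta}$. So some average $\frac1N\sum_{j\le N}\nu'_{\Sigma_j}$ is within $e^{-3\kappa}$ of $\nu'$ in $L^1$. Round each $\Sigma_j$ to a fixed $e^{-3\kappa}$-net of $\cS$ in Frobenius norm, of cardinality at most $e^{C\kappa d^2}$. By Pinsker's inequality this costs at most another $e^{-3\kappa}$. Since $F\le e^{2\kappa}$,
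$$\Big\|\mu_P-\frac1N\sum_jU(F\nu'_{\Sigma_j})\Big\|_1\le3e^{-\kappa}.$$

\emph{Step 3: low degree.} Let $Y'\sim\nu'_\Sigma$ and $Y=\sqrt{1-\zeta}\,Y'+\sqrt\zeta Z$. The density of $U(F\nu'_\Sigma)$ with respect to $\nu_\Sigma$ is $\EE[F(Y')|Y]$. In an eigenbasis of $\Sigma$, the pairs $(Y'_i,Y_i)$ are independent and Gaussian, with squared correlations at most $1-\zeta/2$. By Mehler's formula, truncating the Hermite expansion of this density at degree $k=\lceil12\kappa/\zeta\rceil$ causes an $L^2(\nu_\Sigma)$ error of at most $(1-\zeta/2)^{k/2}e^{2\kappa}\le e^{-\kappa}$. The truncation lies in the ball of radius $e^{2\kappa}$ of a space of dimension
$$\binom{d+k}k\le\Big(\frac{e(d+k)}k\Big)^k\le\delta^{-3k}\le e^{39\zeta^2\Delta}\le e^{\zeta\Delta}.$$
Round it to an $e^{-\kappa}$-net of that ball, fixed in advance for each $\Sigma$.

Thus $\mu_P$ is within $5e^{-\kappa}$ of $\frac1N\sum_jq_j\nu_{\Sigma_j}$, where the matrices $\Sigma_j$ and the polynomials $q_j$ come from our nets. The logarithm of the number of choices is at most $CN\kappa(d^2+e^{\zeta\Delta})\le e^{(1+7\zeta)\Delta}$.
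\end{proof}

After doubling the radius, we may assume that the centers of the balls belong to the class. Add independent noise to the samples, unless they are already noisy, and apply Yatracos' minimum distance estimator~\cite[Theorem 7.1]{DL}. Over an $r$-net of cardinality $J$, its expected $L^1$ error is at most $3r+C\sqrt{\log(2J)/n}$. Since $n\ge e^{(1+40\zeta)\Delta}$, we obtain $\hat P\in\cP$ with $\EE\|\mu_{\hat P}-\mu_P\|_1\le Ce^{-\kappa}$. Finally, \cite[Theorem 6.15]{Villani}, Cauchy--Schwarz and Lemma~\ref{lem:basic}(a) give
\begin{equation}\label{eq:tvw}
\EE\,W_2^2(\mu_{\hat P},\mu_P)\le2\,\EE\int|y|^2\,d|\mu_{\hat P}-\mu_P|\le Cd\,\big(\EE\|\mu_{\hat P}-\mu_P\|_1\big)^{1/2}.
\end{equation}
This tends to $0$ because $\kappa/\log d\to\infty$.\qed

\section{Proof of Theorem~\ref{th:rates}}\label{sec:rates}

\begin{proof}[Proof of the Lower Bound]
Let $k\ge2$ be even with $N=\binom dk\ge32$. We work on $\{\pm1\}^d$ with the uniform measure. Let $\Pi$ be the projection onto the $N$-dimensional span of the characters of degree $k$, and let $G$ be a standard Gaussian element of this span. The set $\mathcal K=\{\Pi g:|g|\le1\}$ lies in the unit ball, and
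$$\EE\sup_{v\in\mathcal K}\ip vG=\EE\|G\|_1=\sqrt{2N/\pi}.$$
If a maximal $\frac14$-separated subset of $\mathcal K$ has $J$ elements, then $\sqrt{2N/\pi}\le\sqrt{2\log J}+\sqrt N/4$. Hence $\log J\ge N/8$. Replace each corresponding $g$ by $(g(x)+g(-x)-2\EE g)/4$. We obtain $J$ even functions with mean zero, bounded by $1$, whose projections are $\frac18$-separated.

Let $\xi$ have density $1+g$, and let $P_g$ be the law of $\xi/\sqrt2$. Then $P_g\in\cP$, because
$$\EE e^{\ip u\xi}=\EE\cosh\ip u\xi\le1+2(e^{|u|^2/2}-1)\le e^{|u|^2}.$$
The measure $U_{1/2}\mu_{P_g}$ is the law of $\sqrt\delta\xi/2+Z$. The sign vector of the latter has density $1+T_rg$, where $T_r$ is the noise operator and $c\sqrt\delta\le r\le1/\sqrt3$. Pinsker's inequality and convexity give $\|U_{1/2}\mu-U_{1/2}\mu'\|_1\le W_1(\mu,\mu')$. For two of our functions $g\ne g'$ and $\phi=T_r(g-g')$, we therefore have $W_1(\mu_{P_g},\mu_{P_{g'}})\ge\|\phi\|_1$.

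Now $\|\phi\|_2\ge r^k/8$. Hypercontractivity~\cite{OD}, followed by splitting at degree $k$, gives
$$\|\phi\|_4^2\le\|T_{\sqrt3r}(g-g')\|_2^2\le3^k\|\phi\|_2^2+4(3r^2)^k\le C3^k\|\phi\|_2^2.$$
By H\"older's inequality, $\|\phi\|_1\ge\|\phi\|_2^3/\|\phi\|_4^2\ge c(r/3)^k$.

Each sample carries at most $\log2$ nats about $g$, since $1+g\le2$. For $n=\lfloor N/32\rfloor$, Fano's inequality thus gives $\cR_n\ge c(r/3)^k$. As $N\ge(d/k)^k$, there is an absolute $c_1\in(0,1)$ with
$$n^\alpha\cR_n\ge c\big(c_1\sqrt\delta\,(d/k)^\alpha\big)^k.$$
Let $k$ be the largest even integer not exceeding $d(c_1\sqrt\delta/2)^{1/\alpha}$. When $\Delta_\alpha\ge C$ this choice is admissible and $k\ge c\Delta_\alpha$. The right side is then at least $c2^k$, which proves the claim.
\end{proof}

For the upper bound we need two lemmas. Put $N_k=(1+d/k)^k\le e^d$.

\begin{lemma}\label{lem:moments}
For $P,P'\in\cP$ and $\delta\le c$,
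$$W_2(\mu_P,\mu_{P'})\le Ce^{C\delta^2d}\sum_{k\ge2}\frac{(3\delta)^{k/2}}{\sqrt{k!}}\|M_k(P)-M_k(P')\|_F.$$
\end{lemma}
\begin{proof}
Write $\mu_P=F\gamma$ and $\mu_{P'}=F'\gamma$. We first bound a negative moment of $F$, by an argument familiar from spin glasses~\cite{Talagrand}. For independent $X,X'\sim P$,
$$\int F^2d\gamma=\EE e^{\delta\ip X{X'}}\le\EE e^{\delta^2|X|^2/2}\le e^{\delta^2d}.$$
Let $A=\{F\ge\frac12,\ |\nabla\log F|\le2\delta\sqrt d\}$. Since $\mu_P(F<\frac12)\le\frac12$, Lemma~\ref{lem:basic}(c) with $R=P$ gives $\mu_P(A)\ge\frac14$. By Cauchy--Schwarz, $\gamma(A)\ge e^{-\delta^2d}/16$. The function $\log F$ is convex, so
$$F(y)^{-2}\le4e^{4\delta\sqrt d\,\dist(y,A)}\le4e^{16\delta^2d+\dist(y,A)^2/4}.$$
The concentration inequality $\int e^{\dist(y,A)^2/4}d\gamma\le1/\gamma(A)$ from~\cite{Maurey} now gives $\int F^{-2}d\gamma\le64e^{17\delta^2d}$.

Let $F'-F=\sum_{k\ge2}q_k$ be the Hermite expansion, so that $\|q_k\|_{L^2(\gamma)}^2=\delta^k\|M_k(P)-M_k(P')\|_F^2/k!$. The field $v=\sum_k\nabla q_k/k$ satisfies $\int g\,(F'-F)\,d\gamma=\int\ip{\nabla g}v\,d\gamma$ for smooth test functions $g$. The bound $W_2(\mu,\mu')\le2\|\mu'-\mu\|_{\dot H^{-1}(\mu)}$ from~\cite{Peyre} yields
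$$W_2(\mu_P,\mu_{P'})\le2\Big(\int\frac{|v|^2}Fd\gamma\Big)^{1/2}\le2\|v\|_{L^4(\gamma)}\Big(\int F^{-2}d\gamma\Big)^{1/4}.$$
By hypercontractivity, $\|v\|_{L^4(\gamma)}\le\sum_k3^{k/2}\|q_k\|_{L^2(\gamma)}$.
\end{proof}

Let $\rho(P,P')=\sup_E|\sqrt{P(E)}-\sqrt{P'(E)}|$, where $E$ ranges over half-spaces. The relative deviation inequalities of Vapnik and Chervonenkis~\cite[Theorem 5.1]{BBL} give
\begin{equation}\label{eq:vc}
\EE\rho(P_n,P)\le C\sqrt{d\log(2n)/n}.
\end{equation}

\begin{lemma}\label{lem:halfspace}
For $P,P'\in\cP$ we have $\|M_k(P)-M_k(P')\|_F^2\le C^kk!\sqrt{N_k}\,\rho(P,P')$.
\end{lemma}
\begin{proof}
Let $T=M_k(P)-M_k(P')$ and $\rho=\rho(P,P')$. For a unit vector $u$ and $t\ge0$, both measures give mass at most $e^{-t^2/2}$ to $\{\ip ux>t\}$. So the two masses differ by at most $2\rho e^{-t^2/4}$. Integrating the tails gives $|\ip T{u^{\otimes k}}|\le\rho(Ck)^{k/2}$. Therefore
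$$\|T\|_F^2=\int\ip T{x^{\otimes k}}\,d(P-P')(x)\le\rho\,(Ck)^{k/2}\big(C(d+k)\big)^{k/2}\le C^kk!\sqrt{N_k}\,\rho.$$
\end{proof}

\begin{proof}[Proof of the Upper Bound]
Let $\tilde P$ minimize $\rho(\cdot,P_n)$ over $\cP$, so that $\rho(\tilde P,P)\le2\rho(P_n,P)$. Projections of this kind are common in robust statistics~\cite{ZJS}. Put $T_k=M_k(P_n)$ if $N_k\le n$, and $T_k=M_k(\tilde P)$ otherwise. Let $\hat P$ minimize
$$\mathcal D(Q)=\sum_{k\ge2}\frac{(3\delta)^{k/2}}{\sqrt{k!}}\|M_k(Q)-T_k\|_F$$
over $Q\in\cP$. Measurable minimizers exist, because $\cP$ is weakly compact and both criteria are lower semicontinuous. Lemma~\ref{lem:moments} gives $W_2(\mu_{\hat P},\mu_P)\le Ce^{C\delta^2d}\mathcal D(P)$.

If $N_k\le n$, we use $\EE\|M_k(P)-T_k\|_F^2\le\EE|X|^{2k}/n\le C^kk!N_k/n$. If $N_k>n$, then $\log(2n)\le2d$, so Lemma~\ref{lem:halfspace} and~\eqref{eq:vc} bound the same quantity by $C^kk!\,d\sqrt{N_k/n}$. Since $\frac14\le\alpha\le\frac12$, the two cases together give
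$$\EE\,\mathcal D(P)\le\sqrt d\sum_{k\ge2}(C_1\delta)^{k/2}(N_k/n)^\alpha$$
for an absolute constant $C_1$. For $0<s\le1$ we have $N_k\le s^{-k}(1+sd/k)^k\le s^{-k}e^{sd}$. Taking $s=(4C_1\delta)^{1/(2\alpha)}$ gives $\EE\,\mathcal D(P)\le\sqrt d\,e^{sd}n^{-\alpha}$. Finally, $sd\le C\Delta_\alpha$ and $\delta^2d\le\Delta_\alpha$.
\end{proof}

\appendix
\section{Missing Proofs}\label{sec:missing}
We keep $\zeta=\eps/40$ and $U=U_\zeta$.

\subsection{Proof of Proposition~\ref{prop:empirical}}
For the lower bound, let $P$ be uniform on $\{\pm1\}^d$, with samples $X_i$, and let
$$A=\bigcup_{i\le n}\{y:\ip y{X_i}\ge(1-\zeta)\sqrt\delta\,d\}.$$
Under the $i$-th component of $U\mu_{P_n}$, the variable $\ip y{X_i}$ has law $\cN(\sqrt{(1-\zeta)\delta}\,d,d)$. So $U\mu_{P_n}(A)\to1$. On the other hand, $U\mu_P$ is $\sqrt{1+\delta}$-subgaussian, so $U\mu_P(A)\le n\exp\big(-\frac{(1-\zeta)^2\delta d}{2(1+\delta)}\big)\to0$. Now apply Lemma~\ref{lem:separate}.

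For the upper bound, \eqref{eq:soft} with $\gamma_*=\gamma$ and Lemma~\ref{lem:basic}(a) give
\begin{equation}\label{eq:emp}
\EE\|\mu_{P_n}-\mu_P\|_1^{1+\zeta}\le8n^{-\zeta}\,\EE e^{\zeta(1+\zeta)\delta|X|^2/2}\le8n^{-\zeta}e^{\zeta(1+2\zeta)\delta d/2}.
\end{equation}
This is smaller than every power of $1/d$. Inequality~\eqref{eq:tvw} also holds for $\hat P=P_n$, because $\EE\mu_{P_n}=\mu_P$, and the claim follows.\qed

\subsection{Proof of Corollary~\ref{cor:poly}}
Sufficiency follows from Theorem~\ref{th:rates} with $\alpha=\frac14$ for $\cR_n$, and from~\eqref{eq:emp} and~\eqref{eq:tvw} for $\cE_n$. If the condition on $\sigma$ fails, then $\Delta/\log d\to\infty$ (respectively $\delta d/\log d\to\infty$) along a subsequence. This remains true after replacing $K$ by $\min(K,c_{1/2}\sigma)$, which can only decrease the risks. The lower bounds in Theorem~\ref{th:threshold} and Proposition~\ref{prop:empirical} then rule out polynomial $n$.\qed

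\subsection{Proof of Corollary~\ref{cor:entropy}}
By~\cite[Propositions 1 and 2]{PW}, $|h(\mu_P)-h(\mu_{P'})|\le C\sqrt d\,W_2(\mu_P,\mu_{P'})$ for $P,P'\in\cP$. So the estimator of Section~\ref{sec:upper} has entropy error at most $Cde^{-\kappa/4}\to0$.

For the lower bound we use the reduction of~\cite{GGNP}, with a code of covariances. Take $u^1,\dots,u^N$ as in Section~\ref{sec:lower}. Decode a sample of $\mu_{P_{u^j}}$ by applying $U$ and looking for the unique set $A_{u^i}$ that contains the result. By~\eqref{eq:code}, some choice of the $u^j$ has average error probability $O(\Delta^{-2})$. Discard the worse half of them, and keep $N'\ge N/(2d+2)$ of the rest that have the same number of positive entries.

For any mixture $P=\sum_jw_jP_{u^j}$ of the retained components, Fano's inequality gives $h(\mu_P)=h_0+H(w)+o(1)$. Here $h_0$ is the common entropy of the measures $\mu_{P_{u^j}}$, and $H(w)$ is the Shannon entropy of $w$. Samples from $P$ can be simulated from samples from $w$. But estimating $H(w)$ to within a small absolute constant requires $cN'/\log N'$ samples~\cite{VV}, and $n=o(N'/\log N')$.\qed

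\end{document}
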